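# One input, as many measurements as unknowns, and the sharp Lipschitz constant in the finite-dimensional fractional Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rüland and Sincich proved Lipschitz stability for a potential $q$ in $((-\Delta)^s+q)u=0$ that lies in a known $m$-dimensional space. They used $m$ exterior inputs that depend on $q$. We show that one input and exactly $m$ scalar measurements suffice, all independent of $q$. This number is minimal. We also find the sharp growth of the Lipschitz constant: for piecewise polynomials on $N$ regular cells in $\mathbb R^n$ it is $\exp(\Theta(N^{1/n}))$. The minimal data attain this rate, and the full Dirichlet-to-Neumann map cannot improve it. The results hold for all $0<s<1$ on Lipschitz domains, and there is a version without any spectral hypothesis.

## 1. Introduction

### 1.1 Setting

Let $n\ge1$ and $0<s<1$. Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $W_1,W_2$ be nonempty open sets with $\overline{W_j}\cap\overline\Omega=\emptyset$. Functions are real-valued, and functions on $\Omega$ are extended by zero. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Put
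$$\mathcal E(u,v)=\int(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v=\frac{c_{n,s}}2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy .$$
Let $\widetilde H^s(U)$ be the closure of $C_c^\infty(U)$ in $H^s(\mathbb R^n)$. The space $X=\widetilde H^s(\Omega)$ consists of the $H^s$ functions that vanish a.e. outside $\Omega$. We give it the norm $\mathcal E(v,v)^{1/2}$. The form $\mathcal E$ defines the Dirichlet fractional Laplacian $A:X\to X^*$.

A *$q$-solution with input* $f\in\widetilde H^s(W_1)$ is a function $u=f+v$, with $v\in X$, such that $((-\Delta)^s+q)u=0$ in $\Omega$. Its Neumann datum is $\mathcal Nu=(-\Delta)^su|_{W_2}\in H^{-s}(W_2)$. We call $q\in L^\infty(\Omega)$ *nonresonant* if $A+q$ is invertible. In that case $\Lambda_qf=\mathcal Nu$ is the Dirichlet-to-Neumann map. The operator norm $\widetilde H^s(W_1)\to H^{-s}(W_2)$ is denoted by $\|\cdot\|_*$.

### 1.2 Known results

Uniqueness is due to Ghosh, Salo and Uhlmann [GSU], and uniqueness from one input to Ghosh, Rüland, Salo and Uhlmann [GRSU]. Logarithmic stability with unspecified exponents was proved in [RS1, Rü], and exponential instability in [RS2]. For potentials in an $m$-dimensional space $V\subset L^\infty(\Omega)$, the best results I know are the following.

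* Rüland and Sincich [RSi, Theorem 1] prove Lipschitz stability on smooth domains from the full responses to $m$ inputs that depend on the unknown potentials. They also treat resonant potentials, using Cauchy data. For piecewise constants on $N$ cells they bound the constant by $\exp(CN^{\tilde\mu})$, with $\tilde\mu$ unspecified. Their lower-bound argument gives $\exp(cN^{1/(2n-1)})$.
* Harrach and Lin [HL1] prove Lipschitz stability from sufficiently many measurements independent of $q$. They bound neither the number of measurements nor the constant.
* Harrach and Lin [HL2, Corollary 1.3] prove uniqueness for nonnegative $q\in V$ from one nonnegative input and $2m+1$ generic point observations.
* Alberti, Sanna and Santacesaria [ASS] give an abstract criterion for Lipschitz stability from one random input and $2m+1$ random scalar measurements. Their constants are not quantified.

We reduce $2m+1$ to the minimum $m$ and determine the growth exponent of the constant. One measurement scheme achieves both. Our input and test functions are designed for $V$, whereas those of [HL2, ASS] are generic.

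### 1.3 New results

Let $\omega(p,h)=\sup_{|y|\le h}\|p(\cdot+y)-p\|_{L^2(\mathbb R^n)}$. We measure the resolution of $V$ by a number $h\in(0,1]$ such that
$$\omega(p,h)\le\eta\|p\|\qquad\text{for all }p\in V.\tag{1}$$
For every finite-dimensional $V$ and every $\eta>0$, such an $h$ exists by continuity of translations. Fix an $L^2$-orthonormal basis $e_1,\dots,e_m$ of $V$. For $M>0$ and $\gamma\ge0$, set
$$\mathcal Q_\gamma=\{q\in V:\ \|q\|_\infty\le M,\ \operatorname{dist}(0,\operatorname{spec}(A+q))\ge\gamma\}.$$
Every compact set of nonresonant potentials in $V$ lies in such a set with $\gamma>0$.

**Theorem 1 (one input, $m$ numbers).** Let $M,\gamma>0$ and $0<\theta<1$. There are $\eta,C>0$, depending only on $n,s,\Omega,W_1,W_2,M,\gamma,\theta$, with the following property. If $V$ and $h$ satisfy (1), there are $f\in C_c^\infty(W_1)$ and $g_1,\dots,g_m\in C_c^\infty(W_2)$ with
$$\|f\|_{H^s}\le e^{C/h},\qquad\Big\|\sum_jc_jg_j\Big\|_{H^s}\le e^{C/h}|c|\quad(c\in\mathbb R^m),\tag{2}$$
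such that the map $\mathcal M(q)=\sum_j\langle(\Lambda_q-\Lambda_0)f,g_j\rangle e_j$ satisfies
$$\|\mathcal M(q_1)-\mathcal M(q_2)-(q_1-q_2)\|\le\theta\|q_1-q_2\|\tag{3}$$
for all $q_1,q_2\in\mathcal Q_\gamma$.

The functions $\hat f=e^{-C/h}f$ and $\hat g_j=e^{-C/h}g_j$ have $H^s$ norm at most $1$. By (2) and (3),
$$\|q_1-q_2\|\le\frac{e^{2C/h}}{1-\theta}\Big(\sum_{j=1}^m\langle(\Lambda_{q_1}-\Lambda_{q_2})\hat f,\hat g_j\rangle^2\Big)^{1/2}\le\frac{e^{2C/h}}{1-\theta}\|(\Lambda_{q_1}-\Lambda_{q_2})\hat f\|_{H^{-s}(W_2)}.\tag{4}$$
An $L^\infty$ estimate follows by equivalence of norms on $V$.

Estimate (3) also gives a globally convergent reconstruction. Let $\mathcal K\subset\mathcal Q_\gamma$ be closed and convex, let $q^\dagger\in\mathcal K$ be the true potential, and let $y\in V$ be noisy data. The map $q\mapsto\operatorname{proj}_{\mathcal K}(q-\mathcal M(q)+y)$ is a $\theta$-contraction of $\mathcal K$. Its fixed point lies within $\|y-\mathcal M(q^\dagger)\|/(1-\theta)$ of $q^\dagger$.

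At a resonance, a prescribed input may admit no solution. We then use a finite-rank Robin condition, which is independent of $q$.

**Theorem 2 (no spectral hypothesis).** Let $M>0$ and $0<\theta<1$. Let $D$ be the number of eigenvalues of $A$ below $2M$, counted with multiplicity. There are $a_1,\dots,a_D\in C_c^\infty(W_1)$, $b_1,\dots,b_D\in C_c^\infty(W_2)$ and $\eta,C>0$, depending only on $n,s,\Omega,W_1,W_2,M,\theta$, with the following properties.

For each $f\in C_c^\infty(W_1)$ and each $q$ with $\|q\|_\infty\le M$, exactly one $q$-solution $u_q$ has an input $f_q$ satisfying
$$f_q-\sum_{l=1}^D\langle\mathcal Nu_q-(-\Delta)^sf_q,b_l\rangle a_l=f.\tag{5}$$
If (1) holds, there are $f,g_1,\dots,g_m$ as in (2) such that the following statements hold for all $q_1,q_2\in\mathcal Q_0$.

(a) The map $\mathcal M(q)=\sum_j\langle\mathcal Nu_q-\Lambda_0f_q,g_j\rangle e_j$ satisfies (3).

(b) For every $q_2$-solution $u$, with input $f_u$,
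$$\|q_1-q_2\|\le e^{C/h}\big(\|f_{q_1}-f_u\|_{H^s}+\|\mathcal Nu_{q_1}-\mathcal Nu\|_{H^{-s}(W_2)}\big).$$
Moreover, $\|q_1-q_2\|\le e^{C/h}d(\mathcal C_1,\mathcal C_2)$. Here $\mathcal C_i$ is the space of Cauchy pairs $(f_u,\mathcal Nu)$ of $q_i$-solutions. As in [RSi], $d$ is the supremum of the distances from a unit vector of either space to the other space.

(c) If $q_1$ and $q_2$ are nonresonant, then
$$\|q_1-q_2\|\le e^{C/h}\max_{0\ne F\in\{f,a_1,\dots,a_D\}}\frac{\|(\Lambda_{q_1}-\Lambda_{q_2})F\|_{H^{-s}(W_2)}}{\|F\|_{H^s}}.$$

The number $D+1$ of inputs in (c) is independent of $V$.

**Theorem 3 (optimality).**

(a) No $m-1$ continuous scalar measurements determine $q$ on a nonempty open subset of $V$.

(b) Suppose that $\|q\|\le\Gamma\|\Lambda_q-\Lambda_0\|_*$ for all sufficiently small $q\in V$. If $\Omega$ is a ball, then $\Gamma\ge c\exp(cm^{1/n})$, with $c>0$ independent of $V$. The same holds for any $\Omega$ if the elements of $V$ are supported in a fixed compact set $\Omega'\subset\Omega$, with $c$ also depending on $\Omega'$.

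Put $H=N^{-1/n}$. A partition of $\Omega$, up to a null set, into open cells $\Omega_1,\dots,\Omega_N$ is *$\lambda$-regular* if each cell contains a ball of radius $H/\lambda$, has diameter at most $\lambda H$, and has perimeter at most $\lambda H^{n-1}$. Uniform grids of a cube and quasi-uniform shape-regular triangulations are examples.

**Corollary 4 (the sharp constant).** Let $V$ consist of the piecewise polynomials of a fixed degree on a $\lambda$-regular partition into $N$ cells. Then (4) and Theorem 2(b),(c) hold with $\|q_1-q_2\|_\infty$ on the left and with constant $\exp(CN^{1/n})$.

Let $\Gamma_N$ be the best constant in $\|q_1-q_2\|_\infty\le\Gamma_N\|\Lambda_{q_1}-\Lambda_{q_2}\|_*$ for nonresonant $q_1,q_2\in\mathcal Q_0$. For all large $N$,
$$\exp(cN^{1/n})\le\Gamma_N\le\exp(CN^{1/n}).$$
The constants $c,C>0$ may depend on $\lambda$ and the degree, but not on $N$.

The method also gives sharp exponents in two infinite-dimensional estimates of the type proved in [RS1].

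**Theorem 5.**

(a) Let $\|q\|_\infty\le M$, $\phi\in X$ and $0<\varepsilon\le1$. There is a $q$-solution $f+v$ with
$$\|v-\phi\|\le\varepsilon\|\phi\|_X,\qquad\|f\|_{H^s}\le\exp(C\varepsilon^{-1/s})\|\phi\|.$$
The exponent $1/s$ cannot be lowered.

(b) Let $0<\alpha\le1$, and let $q_1,q_2$ be nonresonant with $\|q_i\|_{C^{0,\alpha}(\overline\Omega)}\le M$ and $\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\le\frac12$. Then
$$\|q_1-q_2\|_\infty\le C\big|\log\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\big|^{-\alpha}.$$
If $n\ge2$ and $\Omega$ is a ball, the power $\alpha$ of the logarithm cannot be raised.

### 1.4 Method

We first approximate functions of frequency $k$ by $s$-harmonic functions at the sharp cost $e^{Ck}$. We then choose an input whose solution oscillates faster than the elements of $V$. For every admissible $q$, the product of $q$ with this solution is small in $X^*$. This makes the measurement map almost linear, even for large potentials.

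Several ingredients have precedents. The use of Runge approximation comes from [GSU, RS1, RSi], and inversion combined with moments goes back to M. Riesz [Ri]. For the local Calderón problem, Alberti and Santacesaria [AS] wrote a measurement map as a linear map plus a contraction. Harrach [Ha] used as many measurements as unknowns in a Robin problem. Coercivity up to finitely many modes is used in [HL1]. The lower bounds follow the smoothing principle of Mandache [Ma] and Rondi [Ro].

Below, $C$ and $c$ denote positive constants that never depend on $V$, $h$ or the individual potentials.

## 2. Preliminaries

Put $\nu=n/2+s$. For $f\in\widetilde H^s(W_j)$, define
$$Kf(x)=c_{n,s}\int\frac{f(y)}{|x-y|^{2\nu}}\,dy\quad(x\in\Omega),\qquad Pf=A^{-1}Kf .$$
Then $\|Kf\|_\infty\le C\|f\|_{L^2}$, and $\mathcal E(f,\phi)=-(Kf,\phi)$ for $\phi\in X$. Hence $u=f+v$ is a $q$-solution if and only if $(A+q)v=Kf$. In that case, for $g\in\widetilde H^s(W_2)$,
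$$\langle\mathcal Nu,g\rangle=\mathcal E(f,g)-(v,Kg),\qquad\langle\mathcal Nu-\Lambda_0f,g\rangle=-(v-Pf,Kg)=(qv,Pg).\tag{6}$$
The last equality uses $A(v-Pf)=-qv$.

For $u\in H^s(\mathbb R^n)$, define $\Pi u\in X$ by $\mathcal E(\Pi u,\phi)=\mathcal E(u,\phi)$ for all $\phi\in X$. Then $\Pi$ is the identity on $X$, and $\|\Pi u\|_X\le\mathcal E(u,u)^{1/2}$.

**Lemma 6.**

(a) $\|\Pi u\|_\infty\le2\|u\|_{L^\infty(\mathbb R^n)}$.

(b) Let $\|q\|_\infty\le M$, $w\in X$ and $(A+q)w=z\in L^\infty(\Omega)$. For $0<\rho\le\rho_0(n,s,M)$,
$$\|w\|_\infty\le C\big(\rho^{2s}\|z\|_\infty+\rho^{-n/2}\|w\|\big).$$
In particular, $A^{-1}$ is bounded on $L^\infty(\Omega)$.

*Proof.* (a) Let $U=u-\Pi u$ and $t=\|u\|_{L^\infty(\mathbb R^n)}$. Then $\phi=(U-t)_+\in X$, and $0=\mathcal E(U,\phi)\ge\mathcal E(\phi,\phi)$. Thus $U\le t$. Likewise $U\ge-t$.

(b) Let $j_\rho(y)=c_{n,s}|y|^{-2\nu}1_{|y|>\rho}$ and $\mu=\int j_\rho=c\rho^{-2s}$. Choose $\rho_0$ so that $\mu\ge2M$. Let $\mathcal E_\rho$ be the part of $\mathcal E$ with $|x-y|\le\rho$. The equation reads
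$$\mathcal E_\rho(w,\phi)+((\mu+q)w,\phi)=(z+j_\rho*w,\phi)\qquad(\phi\in X).$$
Take $t=2\mu^{-1}\|z+j_\rho*w\|_\infty$ and $\phi=(w-t)_+$. Since $\mathcal E_\rho(w,\phi)\ge0$, we obtain $\int w\phi\le t\int\phi$, so $\phi=0$. The same argument applies to $-w$, and hence $\|w\|_\infty\le t$. Finally, $\|j_\rho*w\|_\infty\le\|j_\rho\|_{L^2}\|w\|\le C\rho^{-n/2-2s}\|w\|$. ∎

**Lemma 7.** For $0<\ell\le1$, let $\Sigma_\ell=\{x\in\Omega:\operatorname{dist}(x,\Omega^c)\le\ell/2\}$. For $\phi\in L^2(\Omega)$,
$$\|\phi\|_{L^2(\Sigma_\ell)}\le C\omega(\phi,\ell).\tag{7}$$
There is a linear map $I_\ell:L^2(\Omega)\to C_c^\infty(\Omega)$ with
$$\|I_\ell\phi\|\le\|\phi\|,\qquad\|I_\ell\phi-\phi\|+\ell\|\nabla I_\ell\phi\|\le C\omega(\phi,\ell).\tag{8}$$
If $\phi\in X$, then $\omega(\phi,\ell)\le2\ell^s\|\phi\|_X$.

*Proof.* Since $\Omega$ is Lipschitz, $|B(x,\ell)\setminus\Omega|\ge c\ell^n$ for $x\in\Sigma_\ell$. For such $x$,
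$$|\phi(x)|^2\le C\ell^{-n}\int_{|y|\le\ell}|\phi(x+y)-\phi(x)|^2\,dy.$$
Integrating in $x$ proves (7).

Let $\phi'=\phi1_{\Omega\setminus\Sigma_\ell}$. By (7), $\|\phi'-\phi\|+\omega(\phi',\ell)\le C\omega(\phi,\ell)$. Define $I_\ell\phi$ by convolving $\phi'$ with a standard mollifier of radius $\ell/4$. The mollifier has integral $1$ and its gradient has integral $0$, so Minkowski's inequality gives (8).

The last assertion follows from Plancherel's theorem and $|e^{it}-1|\le2|t|^s$. ∎

## 3. Runge approximation at the sharp cost

In this section $W$ is either $W_1$ or $W_2$. Let $PW_k$ be the space of real $F\in L^2(\mathbb R^n)$ whose Fourier transform is supported in $\{|\xi|\le k\}$.

**Lemma 8.** For each $k\ge1$ there is a linear map $J_k:PW_k\to C_c^\infty(W)$ such that
$$\|KJ_kF-F\|_{L^\infty(\Omega)}\le e^{-k}\|F\|_{L^2(\mathbb R^n)},\qquad\|J_kF\|_{H^1}\le e^{Ck}\|F\|_{L^2(\mathbb R^n)}.$$

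*Proof.* Translate so that $0\in W$. Choose $0<r_1<r_2$ with $r_1\le|x|\le r_2$ on $\Omega$, and write $z=x/|x|^2$. For $x\in\Omega$ and $y$ in a fixed neighbourhood of $0$, Cauchy's estimates give
$$|x-y|^{-2\nu}=\sum_\alpha\Phi_\alpha(x)y^\alpha,\qquad|\Phi_\alpha(x)|\le C^{|\alpha|+1}.\tag{9}$$

*Step 1: the $\Phi_\alpha$ generate all monomials in $z$.* We claim that, for $|\beta|=j$,
$$|x|^{-2\nu}z^\beta=\sum_{|\alpha|=j}c_{\beta\alpha}\Phi_\alpha(x),\qquad|c_{\beta\alpha}|\le(1+\sqrt n)^j.\tag{10}$$
Write $(a)_i=a(a+1)\cdots(a+i-1)$. Differentiation gives
$$\Delta_y^i|x-y|^{-2\nu}=4^i(\nu)_i(1+s)_i|x-y|^{-2\nu-2i}.$$
Since $|x|^2(1-2z\cdot y)=|x-y|^2-|y|^2$, the binomial series yields, for small $y$,
$$|x|^{-2\nu}(1-2z\cdot y)^{-\nu}=\mathcal T|x-y|^{-2\nu},\qquad\mathcal T=\sum_{i\ge0}\frac{|y|^{2i}\Delta_y^i}{4^i\,i!\,(1+s)_i}.\tag{11}$$

The operator $\mathcal T$ preserves the homogeneous polynomials of degree $j$. Give polynomials the $\ell^1$ norm of their coefficients. In degree $j$, the Laplacian has norm at most $j(j-1)$. Multiplication by $|y|^2$ has norm at most $n$, and $4^ii!(1+s)_i\ge(2i)!$. Therefore the norm of $\mathcal T$ in degree $j$ is at most
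$$\sum_i\binom j{2i}n^i\le(1+\sqrt n)^j.$$
The coefficient of $y^\beta$ on the left of (11) is $2^j(\nu)_j|x|^{-2\nu}z^\beta/\beta!$. Since $\nu>1/2$, we have $2^j(\nu)_j\ge j!\ge\beta!$. Comparing coefficients proves (10).

*Step 2: approximation of $F$.* Normalize $\|F\|_{L^2}=1$. Then $F$ is entire, with $|F(\zeta)|\le Ck^{n/2}e^{k|\zeta|}$. Define
$$\Psi(z,t)=\Big(\frac{r_1^2}{1-t}\Big)^\nu F\Big(\frac{r_1^2z}{1-t}\Big),\qquad z\in\mathbb C^n,\ |t|<1.$$
For $x\in\Omega$ we have $F(x)=|x|^{-2\nu}\Psi(z,t)$, where $z=x/|x|^2$ and $t=1-r_1^2|z|^2$. These points satisfy $|z_l|\le1/r_1$ and $0\le t\le t_0:=1-r_1^2/r_2^2$.

Fix $\tau>1$ with $\tau t_0<1$. On the polydisc $\{|z_l|\le\tau/r_1,\ |t|\le\tau t_0\}$ we have $|\Psi|\le e^{Ck}$. At the points just described, the Taylor polynomial of $\Psi$ of total degree $L$ therefore has error at most
$$e^{Ck}\sum_{j>L}(j+1)^n\tau^{-j}.$$
Choose $L=\lceil C_1k\rceil$, with $C_1\ge1$ so large that this is at most $\frac12r_1^{2\nu}e^{-k}$.

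Substitute $t=1-r_1^2|z|^2$ in the Taylor polynomial. The result is a polynomial in $z$ of degree at most $2L$. By Cauchy's estimates, its coefficients have $\ell^1$ norm at most $C^L$. By (10), there are real numbers $d_\alpha$, linear in $F$, such that
$$\Big\|F-\sum_{|\alpha|\le2L}d_\alpha\Phi_\alpha\Big\|_{L^\infty(\Omega)}\le\tfrac12e^{-k},\qquad\sum_\alpha|d_\alpha|\le C_2^L.\tag{12}$$

*Step 3: smooth inputs.* Fix $0\le\chi\in C_c^\infty((-2,2)^n)$ with $\chi=1$ on $[-1,1]^n$. A polynomial $p$ of degree at most $4L$, with coefficient vector $\mathbf p$, satisfies $\int\chi p^2\ge C^{-L}|\mathbf p|^2$. To see this, expand $p$ in products of Legendre polynomials. By the three-term recurrence, the coefficients of the $j$-th Legendre polynomial have $\ell^1$ norm at most $3^j$.

Hence the Gram matrix $(\int\chi y^{\alpha+\beta})_{|\alpha|,|\beta|\le4L}$ has an inverse of norm at most $C^L$. Multiplying $\chi$ by the dual basis of polynomials gives functions $\varphi_\alpha\in C_c^\infty((-2,2)^n)$ with
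$$\int\varphi_\alpha y^\beta\,dy=\delta_{\alpha\beta}\quad(|\alpha|,|\beta|\le4L),\qquad\|\varphi_\alpha\|_{C^1}\le C^L.$$
Put $\varphi_{\alpha,r}(y)=r^{-n-|\alpha|}\varphi_\alpha(y/r)$. These functions satisfy the same moment conditions. For $|\alpha|\le2L$ and $r$ below a fixed threshold, (9) gives
$$\Big|\int\frac{\varphi_{\alpha,r}(y)}{|x-y|^{2\nu}}\,dy-\Phi_\alpha(x)\Big|\le C^Lr^{-2L}(Cr)^{4L}\le(C_3r^2)^L\qquad(x\in\Omega).$$
The constants $C_2,C_3$ do not depend on $r$ or $k$. Fix $r$ so small that $C_2C_3r^2\le e^{-2}$ and $[-2r,2r]^n\subset W$, and set
$$J_kF=c_{n,s}^{-1}\sum_\alpha d_\alpha\varphi_{\alpha,r}.$$
By (12), the total error is at most $\frac12e^{-k}+e^{-2L}\le e^{-k}$. Since $r$ is fixed, $\|J_kF\|_{H^1}\le C^L\le e^{Ck}$. ∎

**Proposition 9.**

(a) Let $\phi$ be Lipschitz on $\mathbb R^n$ and zero outside $\Omega$. For each $k\ge1$ there is $f\in C_c^\infty(W)$ with
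$$\|Pf-\phi\|_\infty\le Ck^{-1}\operatorname{Lip}\phi,\qquad\|f\|_{H^s}\le e^{Ck}\|\phi\|.$$

(b) For $0<\varepsilon\le1$ there is a linear map $R_\varepsilon:X\to C_c^\infty(W)$ with
$$\|PR_\varepsilon\phi-\phi\|\le\varepsilon\|\phi\|_X,\qquad\|R_\varepsilon\phi\|_{H^s}\le\exp(C\varepsilon^{-1/s})\|\phi\|_X.$$

*Proof.* Fix a smooth even function $0\le\beta\le1$ that is supported in $\{|\xi|\le1\}$ and equals $1$ on $\{|\xi|\le\frac12\}$. For $\phi\in X$, define
$$\widehat{\phi_k}(\xi)=\beta(\xi/k)\widehat\phi(\xi),\qquad F=(-\Delta)^s\phi_k,\qquad T_k\phi=J_kF.$$
Then $\|F\|_{L^2}\le k^{2s}\|\phi\|$ and $\|T_k\phi\|_{H^s}\le e^{Ck}\|\phi\|$. Since $A^{-1}(F|_\Omega)=\Pi\phi_k$,
$$PT_k\phi-\phi=\Pi(\phi_k-\phi)+A^{-1}(KJ_kF-F).\tag{13}$$
By Lemmas 6(b) and 8, the last term has norm at most $Ck^{2s}e^{-k}\|\phi\|\le Ck^{-1}\|\phi\|$, both in $X$ and in $L^\infty$.

(a) We have $\|\phi_k-\phi\|_{L^\infty(\mathbb R^n)}\le Ck^{-1}\operatorname{Lip}\phi$ and $\|\phi\|\le C\operatorname{Lip}\phi$. Take $f=T_k\phi$ and apply Lemma 6(a) in (13).

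(b) For $\phi\in C_c^\infty(\Omega)$, identity (13), Plancherel's theorem and Poincaré's inequality give
$$\|PT_k\phi-\phi\|_X\le Ck^{s-1}\|\nabla\phi\|.$$
By Lemma 7, $\|\nabla I_\ell\phi\|\le C\ell^{s-1}\|\phi\|_X$ for $\phi\in X$. Thus $E=(1-PT_k)I_\ell$ has norm at most $C(k\ell)^{s-1}$ on $X$.

Take $k=C_4/\ell$, with $C_4\ge1$ so large that $\|E\|_{X\to X}\le\frac12$. Set $R=T_kI_\ell(1-E)^{-1}$. For $\phi'=(1-E)^{-1}\phi$,
$$PR\phi-\phi=(I_\ell-E)\phi'-(1-E)\phi'=I_\ell\phi'-\phi'.$$
By Lemma 7, the $L^2$ norm of this difference is at most $C\ell^s\|\phi\|_X$. Also $\|R\phi\|_{H^s}\le e^{C/\ell}\|\phi\|_X$. Choose $\ell=c\varepsilon^{1/s}$. ∎

## 4. Removing resonances

**Lemma 10.** With $D$ as in Theorem 2, there are $a_l\in C_c^\infty(W_1)$ and $b_l\in C_c^\infty(W_2)$ such that $Sw=\sum_{l=1}^D(w,Kb_l)Ka_l$ satisfies
$$\langle(A+q+S)w,w\rangle\ge\tfrac14\|w\|_X^2\qquad(w\in X,\ \|q\|_\infty\le M).$$

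*Proof.* Let $\phi_1,\dots,\phi_D$ be orthonormal eigenfunctions of $A$ for the eigenvalues below $2M$. Put $S_0w=2M\sum_l(w,\phi_l)\phi_l$. As quadratic forms, $A+S_0\ge2M$, and therefore
$$A+q+S_0\ge\tfrac12(A+S_0)\ge\tfrac12A.$$
Lemma 8 implies that $KC_c^\infty(W_j)$ is dense in $L^2(\Omega)$. Choose $Ka_l$ and $Kb_l$ so close to $\sqrt{2M}\phi_l$ that $\|S-S_0\|_{X\to X^*}\le\frac14$. ∎

We prove Theorems 1 and 2 together, with these conventions:

* For Theorem 1, take $S=0$, omit all sums over $l$, and put $\mathcal Q=\mathcal Q_\gamma$.
* For Theorem 2, take $S$ from Lemma 10 and put $\mathcal Q=\mathcal Q_0$.

In both cases, $B_q=A+q+S$ satisfies
$$\|B_q^{-1}\|_{X^*\to X}\le C\qquad(q\in\mathcal Q).\tag{14}$$
In the second case this is the Lax–Milgram lemma, and it holds whenever $\|q\|_\infty\le M$. In the first case it follows from $\|(A+q)^{-1}\|_{L^2\to L^2}\le1/\gamma$ and the identity
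$$(A+q)^{-1}=A^{-1}-A^{-1}qA^{-1}+A^{-1}q(A+q)^{-1}qA^{-1}.$$

By (6), condition (5) for $u_q=f_q+v_q$ says that $f_q+\sum_l(v_q,Kb_l)a_l=f$. Together with $(A+q)v_q=Kf_q$, it is equivalent to
$$v_q=B_q^{-1}Kf,\qquad f_q=f-\sum_l(v_q,Kb_l)a_l.\tag{15}$$
This proves the unique solvability asserted in Theorem 2. In the case of Theorem 1, (15) is the ordinary solution with input $f$.

## 5. Proof of Theorems 1 and 2

We fix $\eta\in(0,1)$ in Step 4. Until then, $C$ is independent of $\eta$, and $C_\eta$ may depend on it. Replacing $h$ by $\eta^{1/s}h$ preserves (1) and changes only the final constant. We may therefore assume $h^s\le\eta$.

**Step 1: an oscillating profile.** Suppose that $\varsigma$ is bounded on $\mathbb R^n$ and that $\varsigma(\cdot+y)=-\varsigma$ for some $|y|\le h$. Then, for $\phi,\phi'\in L^2(\Omega)$,
$$\Big|\int\varsigma\phi\phi'\Big|=\frac12\Big|\int\varsigma\,\big[\phi\phi'-(\phi\phi')(\cdot+y)\big]\Big|\le\frac{\|\varsigma\|_\infty}2\big(\omega(\phi,h)\|\phi'\|+\|\phi\|\,\omega(\phi',h)\big).$$
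Set $\sigma(x)=\sqrt2\cos(\pi x_1/h)$. Apply the inequality first to $\varsigma=\sigma^2-1=\cos(2\pi x_1/h)$, with $\phi,\phi'\in V$. Then apply it to $\varsigma=\sigma$, with $\phi\in V$ and $\phi'\in X$. By (1) and Lemma 7,
$$|(p\sigma,p'\sigma)-(p,p')|\le\eta\|p\|\|p'\|,\qquad\|p\sigma\|_{X^*}\le C\eta\|p\|\qquad(p,p'\in V).\tag{16}$$

**Step 2: the input.** Let $\chi(x)=\min\{1,2\operatorname{dist}(x,\Omega^c)/h\}$. Then $\operatorname{Lip}(\chi\sigma)\le C/h$. Proposition 9(a), with $k=C/(\eta h)$, gives $f_0\in C_c^\infty(W_1)$ such that $\psi=Pf_0$ satisfies
$$\|\psi-\chi\sigma\|_\infty\le\eta,\qquad\|f_0\|_{H^s}\le e^{C_\eta/h}.$$
Thus $\|\psi\|_\infty\le3$. Since $\chi=1$ on $\Omega\setminus\Sigma_h$, (7) and (1) give
$$\|p(\psi-\sigma)\|\le C\eta\|p\|\qquad(p\in V).\tag{17}$$

Define $f=f_0+\sum_l(\psi,Kb_l)a_l$. Then $\|f\|_{H^s}\le e^{C_\eta/h}$ and $Kf=(A+S)\psi$. For $q\in\mathcal Q$, (15) becomes
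$$v_q=\psi+w_q,\qquad w_q=-B_q^{-1}(q\psi).$$
We have $q\in V$ and $\|q\|\le M|\Omega|^{1/2}$. Hence (14), (16) and (17) give $\|w_q\|_X\le C\eta$.

Moreover, $(A+q)w_q=-q\psi-Sw_q$ has $L^\infty$ norm at most $C$. Lemma 6(b), with $\rho=\rho_0\eta^{2/(n+4s)}$, gives
$$\|w_q\|_\infty\le C\eta^\kappa,\qquad\kappa=\frac{4s}{n+4s}.$$
Combining this with (16) and (17), we obtain, for all $q\in\mathcal Q$ and $p\in V$,
$$\|v_q\|_\infty\le C,\qquad\|p(v_q-\sigma)\|+\|pv_q\|_{X^*}\le C\eta^\kappa\|p\|.\tag{18}$$

**Step 3: the test functions.** Let $\ell=\eta h$. For $p\in V$,
$$\omega(p\sigma,\ell)\le\sqrt2\,\omega(p,\ell)+\ell\operatorname{Lip}(\sigma)\|p\|\le C\eta\|p\|.$$
By (8) and the interpolation inequality $\|\phi\|_X\le\|\phi\|^{1-s}\|\nabla\phi\|^s$,
$$\|I_\ell(p\sigma)-p\sigma\|\le C\eta\|p\|,\qquad\|I_\ell(p\sigma)\|_X\le Ch^{-s}\|p\|.$$
Use Proposition 9(b) for $W_2$ with $\varepsilon=\eta h^s$, and define the linear map $g(p)=R_\varepsilon I_\ell(p\sigma)$. Then
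$$\|Pg(p)-p\sigma\|\le C\eta\|p\|,\qquad\|g(p)\|_{H^s}\le e^{C_\eta/h}\|p\|.\tag{19}$$
Put $g_j=g(e_j)$. Once $\eta$ is fixed, (2) holds.

**Step 4: comparison of two potentials.** Let $q_1,q_2\in\mathcal Q$ and $\delta=q_1-q_2\in V$. Write $u_1=f_1+v_1$ for $u_{q_1}$, and let $u_2=f_2+v_2$ be any $q_2$-solution. Set
$$w=v_1-v_2,\qquad Z=K(f_1-f_2)+Sw.$$
Subtracting the two equations gives $B_{q_2}w=-\delta v_1+Z$. By (14) and (18),
$$\|w\|\le C\eta^\kappa\|\delta\|+C\|Z\|.$$
For $p\in V$, identity (6) gives
$$\langle\mathcal Nu_1-\mathcal Nu_2-\Lambda_0(f_1-f_2),g(p)\rangle=(\delta v_1,Pg(p))+(q_2w,Pg(p)).$$
By (16), (18) and (19), the first term on the right differs from $(\delta,p)$ by at most $C\eta^\kappa\|\delta\|\|p\|$. The second has absolute value at most $C\|w\|\|p\|$. We now fix $\eta$ so small that these bounds yield
$$\big|\langle\mathcal Nu_1-\mathcal Nu_2-\Lambda_0(f_1-f_2),g(p)\rangle-(\delta,p)\big|\le\big(\theta\|\delta\|+C\|Z\|\big)\|p\|.\tag{20}$$

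**Step 5: conclusions.** If $u_2=u_{q_2}$, then (15) gives $Kf_i+Sv_i=Kf$ for $i=1,2$. Hence $Z=0$, and the pairing in (20) equals $(\mathcal M(q_1)-\mathcal M(q_2),p)$. Taking the supremum over unit vectors $p\in V$ proves (3). This proves Theorem 1 and Theorem 2(a).

For general $u_2$, (6) gives
$$(w,Kb_l)=\mathcal E(f_1-f_2,b_l)-\langle\mathcal Nu_1-\mathcal Nu_2,b_l\rangle.$$
Therefore
$$\|Z\|\le C\big(\|f_1-f_2\|_{H^s}+\|\mathcal Nu_1-\mathcal Nu_2\|_{H^{-s}(W_2)}\big).$$
Taking $p=\delta$ in (20) and using (19) proves the first estimate in Theorem 2(b). By (14) and (15), the Cauchy pair of $u_1$ has norm at most $e^{C/h}$. Taking the infimum over $u_2$ proves the second estimate, after enlarging $C$.

For Theorem 2(c), choose $u_2$ with $f_2=f_1$. By (15) and (18), $f_1=f-\sum_lc_la_l$ with $|c_l|\le C$. Now apply (b) and the triangle inequality. ∎

## 6. Optimality

**Lemma 11.** Consider either of the following cases:

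1. $\Omega'\subset\Omega$ is compact, and $\varpi=1$.
2. $\Omega=B(0,R)$, $\Omega'=\overline\Omega$, and $\varpi(x)=(R^2-|x|^2)^s$.

There are $r,C,c>0$ with the following property. Let $x_0\in\Omega'$, and let $f,g\in C_c^\infty(W_1\cup W_2)$ have $H^s$ norm at most $1$. For every integer $k\ge0$, each of the functions $Pf/\varpi$ and $Pf\,Pg/\varpi^2$ is uniformly within $Ce^{-ck}$ of a polynomial of degree less than $k$ on $B(x_0,r)\cap\Omega$.

*Proof.* We use Riesz's Poisson formula [Ri, Bu] for $u=f+Pf$ on a ball $B(x_*,R)\subset\Omega$:
$$u(x)=c\,(R^2-|x-x_*|^2)^s\int_{|y-x_*|>R}\frac{u(y)\,dy}{(|y-x_*|^2-R^2)^s\,|x-y|^n}.$$
In case 1, take $x_*=x_0$ and $R=\frac12\operatorname{dist}(\Omega',\partial\Omega)$. Lemma 6 gives $|u|\le C$ on $\Omega$, and $u=f$ outside $\Omega$. In case 2, take the ball $\Omega$ itself. Then only $y\in W_1\cup W_2$ contribute.

In both cases, the relevant points $y$ stay a fixed distance from $x_0$. Thus $\operatorname{Re}\sum_j(x_j-y_j)^2\ge c(1+|y|)^2$ for $x$ in a complex polydisc of fixed radius $2r$ about $x_0$. It follows that $Pf/\varpi$ extends holomorphically to this polydisc, with bound $C$. The same holds for $Pg/\varpi$. Truncate the Taylor series and use Cauchy's estimates. ∎

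**Proof of Theorem 3.** (a) By invariance of domain, there is no continuous injection of a nonempty open subset of $\mathbb R^m$ into $\mathbb R^{m-1}$.

(b) For small $q$, (6) gives
$$\langle(\Lambda_q-\Lambda_0)f,g\rangle=\big(q(1+A^{-1}q)^{-1}Pf,Pg\big).\tag{21}$$
Apply the hypothesis to $q=tp$ and let $t\to0$. This yields
$$\|p\|\le\Gamma\sup_{f,g}|(pPf,Pg)|\qquad(p\in V).$$
The supremum is over $f\in C_c^\infty(W_1)$ and $g\in C_c^\infty(W_2)$ of $H^s$ norm $1$.

Partition $\Omega'$ into a fixed number $J$ of measurable sets $E_i$ of diameter less than $r$. Let $k\ge0$ be the largest integer with $Jk^n<m$. The equations
$$\int_{E_i}p\,\varpi^2x^\alpha\,dx=0\qquad(1\le i\le J,\ |\alpha|<k)$$
impose fewer than $m$ linear conditions. They therefore have a solution $p\in V$ with $\|p\|=1$. By Lemma 11, $|(pPf,Pg)|\le Ce^{-ck}$ for all $f,g$ as above. Since $k\ge(m/J)^{1/n}-1$, we conclude that $\Gamma\ge c\exp(cm^{1/n})$. ∎

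**Proof of Corollary 4.** Let $p\in V$ agree with the polynomial $p_i$ on $\Omega_i$. By scaling and equivalence of norms on polynomials,
$$|p_i|+H|\nabla p_i|\le CH^{-n/2}\|p\|_{L^2(\Omega_i)}$$
on the $H$-neighbourhood of $\Omega_i$. In particular, $\|p\|_\infty\le CN^{1/2}\|p\|$.

The perimeter bound gives $|\Omega_i\,\triangle\,(\Omega_i-y)|\le\lambda H^{n-1}|y|$. Hence, for $|y|\le H$,
$$\|(p1_{\Omega_i})(\cdot+y)-p1_{\Omega_i}\|_{L^2(\mathbb R^n)}^2\le C\frac{|y|}H\|p\|_{L^2(\Omega_i)}^2.$$
At each point, at most two of these differences are nonzero. Summing over $i$ gives $\omega(p,h)\le C(h/H)^{1/2}\|p\|$ for $h\le H$. Thus (1) holds with $h=c\eta^2N^{-1/n}$. The upper bounds follow from Theorems 1 and 2, since the exponential absorbs the factor $N^{1/2}$.

For the lower bound, fix a closed ball $\Omega'\subset\Omega$. For large $N$, every cell that meets the concentric ball of half the radius lies in $\Omega'$. Each cell has volume at most $C/N$, so there are at least $cN$ such cells. Apply Theorem 3(b) to the span of their indicator functions, using $\|q\|\le|\Omega|^{1/2}\|q\|_\infty$. ∎

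## 7. Proof of Theorem 5

**(a)** If $\|\phi\|\le\varepsilon\|\phi\|_X$, take the zero solution. Otherwise $\|\phi\|_X\le\|\phi\|/\varepsilon$, so it suffices to prove the cost bound with $\|\phi\|_X$ in place of $\|\phi\|$.

Use $S$ from Lemma 10, and put
$$\phi'=B_0^{-1}B_q\phi,\qquad f_0=R_{c\varepsilon}\phi'\in C_c^\infty(W_1),\qquad v=B_q^{-1}B_0Pf_0.$$
Then $\|\phi'\|_X\le C\|\phi\|_X$. We have $(A+q)v=Kf$ for $f=f_0+\sum_l(Pf_0-v,Kb_l)a_l$, and $\|f\|_{H^s}\le C\|f_0\|_{H^s}$. Moreover,
$$v-\phi=(1-B_q^{-1}q)(Pf_0-\phi').$$
The operator $1-B_q^{-1}q$ is uniformly bounded on $L^2(\Omega)$. For small $c$, Proposition 9(b) gives both estimates.

To prove sharpness, take $q=0$. Let $V$ be spanned by $k^n$ disjointly supported translates of a fixed smooth bump, scaled to size $c/k$ and placed in a fixed compact cube in $\Omega$. Interpolation gives $\|p\|_X\le C_5k^s\|p\|$ on $V$.

Repeat the dimension count of Theorem 3(b), with $Pf$ in place of $Pf\,Pg$. It produces $p\in V$ with $\|p\|=1$ and $|(p,Pf)|\le Ce^{-ck}\|f\|_{H^s}$ for all inputs $f$. For $\varepsilon=(2C_5k^s)^{-1}$, the inequality $\|Pf-p\|\le\varepsilon\|p\|_X$ forces $(p,Pf)\ge\frac12$. Hence $\|f\|_{H^s}\ge c\exp(c\varepsilon^{-1/s})$.

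**(b)** Let $\delta=q_1-q_2$, and assume $t=\|\delta\|_\infty>0$. By Hölder continuity and the interior cone property, $\Omega$ contains a ball of radius $\rho=ct^{1/\alpha}$ on which $\delta$ has one sign and $|\delta|\ge t/2$. Choose $\phi$ supported in this ball, with $\|\phi\|=1$ and $\|\phi\|_X\le C\rho^{-s}$.

Apply (a) to $(q_1,W_1)$ and to $(q_2,W_2)$. We obtain $f_i\in\widetilde H^s(W_i)$ and $v_i=(A+q_i)^{-1}Kf_i$ with $\|v_i-\phi\|\le\frac1{10}$ and $\|f_i\|_{H^s}\le e^{C/\rho}$. By (6) and the resolvent identity,
$$\frac t4\le|(\delta v_1,v_2)|=|\langle(\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2\rangle|\le\exp(Ct^{-1/\alpha})\|\Lambda_{q_1}-\Lambda_{q_2}\|_*.$$
Since $t\le2M$, this gives $\big|\log\|\Lambda_{q_1}-\Lambda_{q_2}\|_*\big|\le Ct^{-1/\alpha}$, which is the estimate.

For sharpness we use angular oscillation, as in [Ma]. Let $\Omega$ be a ball centred at $0$, and let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Take $r$ from Lemma 11 with $\Omega'=\{0\}$. Choose a nonzero $\chi\in C_c^\infty(B(0,r)\cap\Omega)$ that is independent of $\vartheta$ and vanishes near $\{x_1=x_2=0\}$. Put
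$$q=ck^{-\alpha}\chi\cos k\vartheta.$$
For small $c$, the potentials $\pm q$ are nonresonant and have $C^{0,\alpha}$ norm at most $M$. By (21), $\langle(\Lambda_q-\Lambda_{-q})f,g\rangle=(TPf,Pg)$, where
$$T=q(1+A^{-1}q)^{-1}+q(1-A^{-1}q)^{-1}.$$
The Neumann series shows that the bilinear form $(T\phi,\phi')$ is uniformly bounded on $L^2$. It also shows that the form depends only on the restrictions of $\phi$ and $\phi'$ to $\operatorname{supp}\chi$.

Rotation by $\pi/k$ commutes with $A$ and changes the sign of $q$, so it anticommutes with $T$. Extend the form complex-bilinearly. Let $\phi,\phi'$ be monomials in $x_1\pm ix_2,x_3,\dots,x_n$ of degree less than $k/2$, with angular frequencies $j,j'$. Then
$$(T\phi,\phi')=-e^{i\pi(j+j')/k}(T\phi,\phi').$$
Since $|j+j'|<k$, this forces $(T\phi,\phi')=0$. Lemma 11 now gives $\|\Lambda_q-\Lambda_{-q}\|_*\le Ce^{-ck}$, whereas $\|q-(-q)\|_\infty\ge ck^{-\alpha}$. Letting $k\to\infty$ rules out every power larger than $\alpha$. ∎
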